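\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Volume Stabilization by Nonlinearly Vibrating Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple Einstein gravity in $(1+m+p)$ dimensions to a homogeneous gas of wrapped branes that obey the full Nambu-Goto equations. Each brane carries waves of arbitrary profile and amplitude along one of its directions, and no adiabatic approximation is made. We prove that a sign condition on the initial data decides whether the internal torus is stabilized, shrinks or decompactifies, for all expanding data outside one degenerate case. For $m=3$, vibrating $p$-branes always stabilize the volume. Standing waves on $p$-branes do so only if $(m-3)(p-1)<2$, although the linearized theory predicts stabilization for every $m>2$. We also obtain the final radius and the law of approach to it.
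\end{abstract}

\maketitle

\section{Introduction}

The volume of the extra dimensions of string/M theory sets Newton's constant, so it must have settled early in the history of the universe. Brane gas cosmology \cite{bv,abe} attributes this to matter. Wrapped objects oppose the growth of the internal space, and their momentum modes oppose its collapse. For strings the balance was studied in \cite{wb,pb}. Kaya \cite{kaya} extended it to $p$-branes wrapping a $p$-dimensional space of radius $R$, with $m$ observed dimensions. He assigned the gas the energy
\be\label{lin}
E=T_wR^p+T_m/R ,
\ee
found a solution with constant $R$ for every $m>2$, and gave numerical evidence that it attracts other solutions.

The model was later extended to dilaton gravity \cite{ak} and, at linear order, to a shape modulus \cite{shape}. Rador \cite{rador} considered more general wrappings and gave a qualitative argument for global attraction. An analysis in the Einstein frame showed that winding strings are not sufficient \cite{bw}, and that for $m=3$ one needs branes of dimension greater than $p/2$ \cite{bbc}. For scalar cosmologies with prescribed exponential potentials there are rigorous convergence criteria in terms of the exponents \cite{stt}.

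In all these works the energy is a given function of the scale factors. For branes this rests on two approximations: the background is taken to vary slowly, and the vibrations are taken to be small. The first fails for branes whose period exceeds the Hubble time. The second fails at the equilibrium itself, where the ratio of the two terms in (\ref{lin}) is $p(m-2)/(m+p-1)$. This is $3/4$ for $(m,p)=(3,6)$. The back reaction of classical strings has been treated using asymptotic equations of state \cite{dvs} or averages over the oscillations of small loops \cite{cchs,sg}. We know of no derivation of stabilization from the coupled brane and Einstein equations.

In this paper we remove both approximations. We take the internal space to be a torus and let each brane vibrate along one of its directions, which for strings is no restriction. Section \ref{II} determines the fate of the volume for a mixture of such branes and ordinary matter, with no smallness assumption on the data. The main step is to prove that each brane eventually oscillates rapidly, and that its oscillator level, which is not conserved, tends to a limit that is nonzero if its initial value is. Section \ref{III} gives the final radius and the approach to it. Both can differ substantially from the predictions of (\ref{lin}).

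\section{Stabilization}\label{II}

We take the metric
\be
ds^2=e^{2B}(-d\eta^2+dx^idx^i)+e^{2C}dy^ady^a ,
\ee
where $i=1,\dots,m$, $a=1,\dots,p$ and $y^a\sim y^a+1$. The scale factors are $R_{ob}=e^{B(\eta)}$ and $R=e^{C(\eta)}$, the proper time is $d\tau=e^Bd\eta$, and a prime denotes $\partial_\eta$. Define
\be
\kappa=\frac{p}{m-1},\qquad c=\frac{p(m+p-1)}{m(m-1)^2},\qquad N=B+\kappa C,\qquad \cH=N' .
\ee
Thus $e^N$ is the scale factor in the $(m+1)$-dimensional Einstein frame.

Consider a $q$-brane, $1\le q\le p$, that is invariant under translations along a $(q-1)$-dimensional subtorus. It is described by a curve $x(\eta,\sigma)\in\mathbb R^m$, $y(\eta,\sigma)\in\mathbb R^{p-q+1}$, where $y$ now denotes the directions orthogonal to the subtorus. Under $\sigma\to\sigma+1$, $x$ is periodic and $y$ shifts by a winding vector $\ell\ne0$. The Nambu-Goto action reduces exactly to that of a string of tension $\mu R^{q-1}$, where $\mu$ is the brane tension times the coordinate volume of the subtorus. In the gauge where the velocity is orthogonal to the curve, the Hamiltonian is
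\be\label{ham}
\cE=\int_0^1h\,d\sigma,\qquad h^2=|\pi_x|^2+b^{-2}|\pi_y|^2+T^2\left(|x_\sigma|^2+b^2|y_\sigma|^2\right),
\ee
with the constraint $\pi_x\cdot x_\sigma+\pi_y\cdot y_\sigma=0$. Here
\be
T=\mu e^{2N+2sC},\qquad b=e^{-N+(1+\kappa)C},\qquad s=\frac{q-1}{2}-\kappa .
\ee
Introduce the vectors $v=(\pi_x,\pi_y/b)/h$ and $n=T(x_\sigma,by_\sigma)/h$, which obey
\be\label{con}
|v|^2+|n|^2=1,\qquad v\cdot n=0 .
\ee
Let $\Pi$ project on the $y$ components, and put $\partial=(T/h)\partial_\sigma$, $\alpha=T'/T$ and $\beta=b'/b$. Hamilton's equations become
\be\label{ng}
\begin{gathered}
v'=\partial n-\theta v-\beta\Pi v,\qquad n'=\partial v+(\alpha-\theta)n+\beta\Pi n,\\
h'=\theta h,\qquad \theta=\alpha|n|^2+\beta\left(|n_y|^2-|v_y|^2\right).
\end{gathered}
\ee
They generalize the string equations in an expanding universe \cite{tb}. They remain regular at cusps, where $n=0$, and as usual we use them to continue the motion through such points.

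We use the energy average $\av f=\cE^{-1}\int fh\,d\sigma$, and write $\tilde f=f-\av f$ and $\|f\|^2=\av{|f|^2}$. With $L=\cE/T$, a periodic function satisfies
\be\label{rules}
\av{\partial f}=0,\qquad \av f'=\av{f'}+\av{\tilde\theta f},\qquad \sup|\tilde f|\le L\|\partial f\| .
\ee
The momenta $P=\int\pi_x\,d\sigma$ and $Q=\int\pi_y\,d\sigma$ are conserved, and
\be\label{means}
\av v=(P,\,Q/b)/\cE,\qquad \av n=(0,\,Tb\ell)/\cE .
\ee
At each instant we define the variance and the \emph{level} of the brane by
\be
V=\|\tilde v\|^2+\|\tilde n\|^2,\qquad J=\frac{\cE^2V}{2T|\ell|}.
\ee
Since $1=|\av v|^2+|\av n|^2+V$, the proper energy $E=e^{-B}\cE$ obeys the identity
\be\label{mass}
E^2=w^2R^{2q}+2wJR^{q-1}+\frac{|Q|^2}{R^2}+\frac{|P|^2}{R_{ob}^2},\qquad w=\mu|\ell| .
\ee
This has the form of the classical closed string spectrum, but here $J$ depends on time. We say that the brane vibrates if $J>0$.

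From $\av{\tilde v\cdot\tilde n}=-\av v\cdot\av n$ one finds $J\ge|Q\cdot\ell|/|\ell|$, with equality for purely traveling waves, $\tilde v=\pm\tilde n$. For $q=p$ and $P=0$, (\ref{mass}) reads
\be\label{defect}
E^2=\left(wR^p+J/R\right)^2-(J^2-Q^2)/R^2 .
\ee
So (\ref{lin}) is correct for traveling waves or for small $J$, and not otherwise.

A species of the gas is one solution of (\ref{ng}) together with all its images under translations, $O(m)$, and signed permutations of the $y^a$. These are isometries, so each image is again a solution. The averaged energy-momentum tensor is diagonal, with one pressure in each factor space. We allow finitely many species $j$ (at least one), with comoving densities $d_j>0$ and dimensions $q_j$. As in \cite{kaya}, the branes interact only through gravity. We also allow finitely many fluids with pressures $\omega\rho$ in the observed space and $\nu\rho$ in the internal space, where $\omega\ge0$ and $\nu$ are constants.

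In the Einstein frame a brane has energy $M=e^{-N}\cE=R^{-\kappa}E$, and the total comoving energy is
\be
U=\sum_jd_jM_j+\sum_{\rm fluids}\rho_0\,e^{-m\omega N+[\kappa(m\omega-1)-p\nu]C}.
\ee
The pressures are encoded in $W=-\partial_N\ln U$ and $F=\partial_C\ln U$, where the derivatives are taken at fixed canonical brane variables. These are averages over the components, weighted by energy. By (\ref{ham}), a brane contributes
\be\label{WF}
W_j=\av{|v_x|^2-|n_x|^2},\qquad F_j=2s\av{|n|^2}+(1+\kappa)\av{|n_y|^2-|v_y|^2}.
\ee
Hence $W$ and $F$ are bounded, and $W\ge-1$. With $8\pi G=1$ and $Z=m(m-1)/2$, the Einstein equations are
\be\label{ein}
\begin{gathered}
Ze^{(m-1)N}\left(N'^2-cC'^2\right)=e^NU,\\
2Z\left(e^{(m-1)N}N'\right)'=(m-W)e^NU,\qquad 2Zc\left(e^{(m-1)N}C'\right)'=-Fe^NU .
\end{gathered}
\ee
If the brane energy is replaced by (\ref{lin}), they reduce to the equations of \cite{kaya}.

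The constraint keeps $\cH$ away from zero, and gives $mB'+pC'$ the same sign as $\cH$. We call the data expanding if the total volume is increasing, so that $\cH>0$. The other sign gives the time-reversed solutions.

Assume that $p\ge2$, and that either $m=3$, or $m\ge4$ and $m+p\le16$. Associate with the initial data the following list of \emph{exponents}:
\be\label{list}
\begin{array}{cl}
q_j-\kappa&\text{for every brane species},\\
(q_j-1)/2-\kappa&\text{for every species with }J_j(0)>0,\\
-1-\kappa&\text{for every species with }Q_j\ne0,\\
-\kappa-p\nu&\text{for every fluid with }\omega=0 .
\end{array}
\ee
Our main result is that, for \emph{all} smooth expanding data satisfying the constraints, the system (\ref{ng}), (\ref{ein}) behaves as follows.

(i) The solution exists for all $\eta\ge0$, and $N\to\infty$. Each level tends to a finite limit $J_j^\infty$, which is positive if and only if $J_j(0)>0$. For $m=3$, a vibrating species with $\cH L_j\le1$ initially satisfies
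\be\label{adia}
\left|\ln\frac{J_j(\eta)}{J_j(0)}\right|\le K\,\cH(0)L_j(0)\qquad\text{for all }\eta\ge0,
\ee
where $K$ depends only on $p$ and the constants $\omega,\nu$.

(ii) If (\ref{list}) contains both a positive and a negative number, then $R$ tends to the unique minimum point $R_*$ of
\be\label{Uinf}
U_\infty=R^{-\kappa}\Big[\sum_jd_j\sqrt{w_j^2R^{2q_j}+2w_jJ_j^\infty R^{q_j-1}+|Q_j|^2R^{-2}}+\sum_{\omega=0}\rho_0R^{-p\nu}\Big],
\ee
and $R_{ob}/\tau^{2/m}$ tends to a positive constant.

(iii) If (\ref{list}) contains a positive number and no negative one, then $R\to0$. If it contains a negative number and no positive one, then $R\to\infty$.

Only the degenerate case in which every exponent vanishes is left out. We prove these statements in four steps. Below, $K$ and the constants in $O(\cdot)$ are independent of time, and the species label is omitted when a single brane is considered.

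\medskip
\emph{Step 1: Global existence.} In the variables $u_\pm=v\pm n$ and $h$, (\ref{ng}) is a diagonal hyperbolic system. It is coupled to the second line of (\ref{ein}) only through integrals over $\sigma$. The standard energy iteration \cite{majda} gives a unique local smooth solution. This solution continues as long as $N,C,N',C'$ and the $C^1$ norms of $u_\pm$ and $\ln h$ remain bounded.

The constraints are preserved. Indeed, $c_1=|v|^2+|n|^2-1$ and $c_2=2v\cdot n$ obey
\[
c_1'=\partial c_2-2\theta c_1,\qquad c_2'=\partial c_1+(\alpha-2\theta)c_2 .
\]
Also $\cE'=\av\theta\cE$, which gives $U'/U=-WN'+FC'$. It follows that $Ze^{2(m-1)N}(N'^2-cC'^2)-e^{mN}U$ is constant.

We can therefore use $N$ as time. Put
\be
r=\frac{dC}{dN},\qquad \Omega=cr^2<1,\qquad Y=Ze^{(m-2)N}\cH^2=\frac{U}{1-\Omega}.
\ee
Then (\ref{ein}) gives
\begin{align}
\frac{d\ln\cH}{dN}&=-(m-1)+\frac{(m-W)(1-\Omega)}2\le-\frac{m-3}2-\frac{m+1}2\,\Omega,\label{H}\\
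\frac{d\ln Y}{dN}&=-m\Omega-(1-\Omega)W,\label{Y}\\
\frac{dr}{dN}&=-(1-\Omega)\left[\frac{m-W}2\,r+\frac F{2c}\right].\label{r}
\end{align}
All three rates are bounded. Moreover $\cH$ does not increase, and $C',\alpha,\beta,\theta$ are $O(\cH)$. Hence $N,C$ and $\ln h$ are bounded on finite intervals of $\eta$, while $|u_\pm|=1$.

For the derivatives, write (\ref{ng}) as $(\partial_\eta\mp\partial)u_\pm=S_\pm$, where $S_\pm$ are polynomials in $(v,n)$ with coefficients $O(\cH)$. Since $[\partial_\eta,\partial]=(\alpha-\theta)\partial$,
\[
(\partial_\eta\mp\partial)\,\partial u_\pm=\partial S_\pm+(\alpha-\theta)\,\partial u_\pm .
\]
The right side is linear in $\partial u_+,\partial u_-$ with bounded coefficients. Gronwall's inequality along the characteristics bounds these derivatives on finite intervals, and $(\partial_\sigma\ln h)'=\partial_\sigma\theta$ then bounds $\partial_\sigma\ln h$. So the solution is global. Finally $(1/\cH)'=-d\ln\cH/dN$ is bounded, which implies $N\to\infty$.

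\medskip
\emph{Step 2: Every brane enters the adiabatic regime.} The quantity $\delta=\cH L$ measures the oscillation period in Hubble units. We claim that, however large it is initially,
\be\label{decay}
\delta=O(e^{-\gamma N})\qquad\text{for some }\gamma>0 .
\ee

First let $m=3$, and put $\chi=\av{|n_x|^2}$. We have
\[
L'/L=\av\theta-\alpha=\av{-\alpha|v_x|^2-(\alpha+\beta)|v_y|^2+\beta|n_y|^2},
\]
and $d\ln\cH/dN\le-2\Omega$ by (\ref{H}). Using (\ref{con}),
\be\label{three}
\begin{split}
\frac{d\ln\delta}{dN}\le{}&\av{|v_x|^2}\left[-2+(p+1-q)r-2\Omega\right]+\av{|v_y|^2}\left[-1-\left(q-\tfrac p2\right)r-2\Omega\right]\\
&+\av{|n_y|^2}\left[-1+\tfrac{p+2}2\,r-2\Omega\right]-2\Omega\chi .
\end{split}
\ee
Here $2\Omega=p(p+2)r^2/6$, so $ar-2\Omega\le3a^2/[2p(p+2)]$ for any real $a$. For $1\le q\le p$ and $p\ge2$, the three brackets are therefore at most $-1/2$, $-5/8$ and $-1/4$. Thus
\be\label{mono}
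\frac{d\ln\delta}{dN}\le-\frac{1-\chi}4 ,
\ee
and in particular $\delta\le\delta_0\equiv\delta|_{\eta=0}$.

It remains to show that the brane cannot stay frozen with $\chi$ near 1. We use a virial identity (see \cite{ap} for the general virial theorem in an expanding universe). Let
\[
G=\int[x(\eta,\sigma)-x(\eta,0)]\cdot\pi_x\,d\sigma,\qquad g=\cH G/\cE .
\]
Since $|x(\eta,\sigma)-x(\eta,0)|\le L$ and $\av{|v_x|^2}\le1-\chi$, we have $|g|\le\delta\sqrt{1-\chi}$. From $x'=v_x$ and $\pi_x'=T\partial_\sigma n_x$,
\[
G'/\cE=\av{|v_x|^2}-v_x(\eta,0)\cdot\av{v_x}-\chi .
\]
The rate $d\ln(\cH/\cE)/dN$ is bounded by some $K$. With $K_1=3+K\delta_0$ we obtain
\[
\frac{dg}{dN}\le-1+K_1\sqrt{1-\chi}\le-\frac12+\frac{K_1^2}2(1-\chi).
\]
Integrating from the initial value $N_0$ gives $\int_{N_0}^N(1-\chi)\,dN\ge(N-N_0-4\delta_0)/K_1^2$. Then (\ref{mono}) yields
\be\label{decay3}
\delta\le\delta_0\exp\left[-\frac{N-N_0-4\delta_0}{4K_1^2}\right].
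\ee

Now let $m\ge4$. Since $d_j\cE_j\le e^NY$, we have $\delta_j\le\bar\delta_j\equiv\cH Ye^N/(d_jT_j)$. By (\ref{H}), (\ref{Y}) and $W\ge-1$,
\[
\frac{d\ln\bar\delta}{dN}\le-\frac{m-3}2-\frac{3(m+1)}2\,cr^2-2sr\le-\frac{m-3}2+\frac{2s^2}{3(m+1)c}.
\]
The last constant is negative exactly when
\be\label{range}
m\left[(m-1)(q-1)-2p\right]^2<3(m-3)(m+1)\,p\,(m+p-1).
\ee
The left side is convex in $q$, so it suffices to check the end points.

For $q=1$ the condition is $4mp<3(m-3)(m+1)(m+p-1)$. This holds for all $m\ge5$, and for $m=4$ when $p<45$. For $q=p$ the bracket is $(m-3)(p-1)-2$, whose modulus is at most $(m-3)p$. It is then enough that $(m-3)p\le3(m+p-1)$, that is, $(m-6)(p-3)\le15$. This holds when $m+p\le16$, and (\ref{decay}) follows.

\medskip
\emph{Step 3: The levels converge.} For $k=x,y$ let $D_k=\|\tilde v_k\|^2-\|\tilde n_k\|^2$, so that $|D_k|\le V$. Let $\bar W_j=-\partial_N\ln M_j$ and $\bar F_j=\partial_C\ln M_j$ be computed from (\ref{mass}) at fixed $J$. By (\ref{means}),
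\[
\bar W_j=|\av{v_x}|^2,\qquad \bar F_j=(q-\kappa)|\av{n_y}|^2+sV-(1+\kappa)|\av{v_y}|^2 .
\]
Comparison with (\ref{WF}) gives
\be\label{split}
W_j=\bar W_j+D_x,\qquad F_j=\bar F_j-sD_x-\tfrac{q+1}2D_y .
\ee
The rate $d\ln M_j/dN$ equals $-W_j+rF_j$. By (\ref{mass}) it also equals $-\bar W_j+r\bar F_j+we^{2sC}M^{-2}\,dJ/dN$. Since $2wJe^{2sC}=M^2V$, we get $|dJ/dN|\le KJ$. So $J$ either vanishes identically or is always positive. In the second case
\be\label{J}
\frac{d\ln J}{dN}=-2(1+sr)\frac{D_x}V-(q+1)\,r\,\frac{D_y}V ,
\ee
and $d\ln V/dN$ is bounded.

The right side of (\ref{J}) is not small. We show that it is a total derivative up to $O(\delta)$. Let $\xi$ be the periodic solution of $\partial\xi=\tilde n$ with $\av\xi=0$, and set $\Gamma_k=\av{\xi_k\cdot\tilde v_k}$. By (\ref{rules}), $\sup|\xi_k|\le L\|\tilde n_k\|$, so $|\Gamma_k|\le LV/2$. Also
\be\label{Gam}
\Gamma_k'=\av{\xi_k'\cdot\tilde v_k}+\av{\xi_k\cdot v_k'}+\av{\tilde\theta\,\xi_k\cdot\tilde v_k}.
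\ee
Any of our polynomials $S(v,n)$ with coefficients $O(\cH)$ has Lipschitz constant $O(\cH)$ on the unit ball. Hence
\be\label{lip}
\|\tilde S\|\le\|S-S(\av v,\av n)\|=O(\cH\sqrt V).
\ee

The third term in (\ref{Gam}) is $O(\cH LV)$. In the second term we substitute (\ref{ng}). Integration by parts gives $\av{\xi_k\cdot\partial n_k}=-\|\tilde n_k\|^2$, and the source contributes $O(\cH LV)$ by $\av\xi=0$ and (\ref{lip}). For the first term, differentiate $\partial\xi=\tilde n$ in time and use the fact that a $\partial$-derivative has zero mean. This gives
\[
\partial(\xi'-v)=\beta\Pi\tilde n-\tilde\theta\av n .
\]
The right side has norm $O(\cH\sqrt V)$, so by (\ref{rules}) the first term is $\|\tilde v_k\|^2+O(\cH LV)$. Altogether $\Gamma_k'=D_k+O(\cH LV)$. For $g_k=\cH\Gamma_k/V$ this reads
\be\label{key}
\frac{D_k}V=\frac{dg_k}{dN}+O(\delta),\qquad |g_k|\le\frac\delta2 .
\ee
The error is controlled relative to $V$, and it involves no derivative of $v$ or $n$. This is why the profile and the amplitude can be arbitrary.

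Insert (\ref{key}) in (\ref{J}) and integrate by parts, using the boundedness of $r$ and $dr/dN$. For $N_1<N_2$,
\be\label{cauchy}
\left|\ln\frac{J(N_2)}{J(N_1)}\right|\le K\Big[\delta(N_1)+\delta(N_2)+\int_{N_1}^{N_2}\delta\,dN\Big],
\ee
where $K$ depends only on $m,p,\omega,\nu$. With (\ref{decay}) this gives $J=J^\infty[1+O(e^{-\gamma N})]$ and $0<J^\infty<\infty$. With (\ref{decay3}) it gives (\ref{adia}). Statement (i) is proved.

\medskip
\emph{Step 4: The fate of the volume.} Take $\gamma$ to be common to all species. Call a function \emph{negligible} if it has the form $dz/dN+O(e^{-\gamma N})$ with $z=O(e^{-\gamma N})$. Its integral converges at infinity. It stays negligible when multiplied by a bounded function with bounded derivative.

Let $\hat U(N,C)$ be $U$ with each brane energy taken from (\ref{mass}) at $J=J^\infty$. Put $\hat W=-\partial_N\ln\hat U$ and $\hat F=\partial_C\ln\hat U$. Then $\hat W\ge0$ and $\hat U\ge U_\infty$. As $N\to\infty$, $\hat U$ and its $C$-derivative converge to those of $U_\infty$, uniformly for bounded $C$.

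Replacing $J$ by $J^\infty$ changes each positive term in (\ref{mass}) by a relative amount $O(e^{-\gamma N})$. It therefore changes $\ln U$ and the weighted averages $\bar W_j,\bar F_j$ by $O(e^{-\gamma N})$, whatever the value of $C$. The remaining terms in (\ref{split}) enter $W$ and $F$ as $D_k/V_j$ times constant multiples of $d_jM_jV_j/U$. This factor is bounded and has bounded derivative. By (\ref{key}), we conclude that $W-\hat W$ and $F-\hat F$ are negligible.

We now use $Y$ as a Lyapunov function, as in the attractor mechanism of scalar-tensor cosmology \cite{dn}. By (\ref{Y}),
\be\label{lyap}
\ln Y+\int_{N_0}^N\left[m\Omega+(1-\Omega)\hat W\right]dN
\ee
has a finite limit. The integrand is nonnegative, so $Y$ tends to some $Y_\infty\in[0,\infty)$. In particular,
\be\label{bound}
U_\infty(C)\le\hat U\le KU\le KY\quad\text{is bounded along the solution.}
\ee

Suppose that $C(N_i)$ tends to a finite value $\bar C$ along a sequence $N_i\to\infty$. Then (\ref{bound}) forces $Y_\infty>0$, and (\ref{lyap}) gives $\int\Omega\,dN<\infty$. Since $dr/dN$ is bounded, $r\to0$. Thus $C\to\bar C$ uniformly on the intervals $[N_i,N_i+1]$. Integrating (\ref{r}) over these intervals shows that the integral of $(1-\Omega)F$ tends to zero, and so does that of $(1-\Omega)\hat F$. Hence $dU_\infty/dC=0$ at $\bar C$. Every finite limit point of $C$ is a critical point of $U_\infty$.

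The function $U_\infty$ is a sum of terms of the form $f=(\sum_la_le^{2k_lC})^{1/2}$ with $a_l>0$. By (i), the $k_l$ that occur are exactly the exponents (\ref{list}). With weights $\lambda_l=a_le^{2k_lC}/f^2$,
\[
\frac1f\frac{df}{dC}=\sum_l\lambda_lk_l,\qquad \frac1f\frac{d^2f}{dC^2}=2\sum_l\lambda_lk_l^2-\Big(\sum_l\lambda_lk_l\Big)^2\ge\sum_l\lambda_lk_l^2 .
\]

If both signs occur, $U_\infty$ has positive second derivative and diverges at both ends. It has a single critical point $C_*=\ln R_*$. By (\ref{bound}), $C$ is bounded, so $C\to C_*$. Then $r\to0$ and $Y\to U_\infty(C_*)$. Since $d\tau/dN=e^{mN/2-\kappa C}\sqrt{Z/Y}$, the ratio $\tau/e^{mN/2}$ has a positive limit. This proves (ii).

If only one sign occurs, $U_\infty$ has no critical point, so $|C|\to\infty$. The bound (\ref{bound}) excludes the end at which $U_\infty$ diverges. This proves (iii).

\medskip
Three consequences follow directly from the list (\ref{list}).

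(a) For $m=3$ the second and third exponents are always negative. A gas of vibrating branes without dust is therefore stabilized if and only if some species has $q>p/2$. This establishes the criterion of \cite{bbc} for the exact dynamics. For example, vibrating Nambu-Goto five-branes stabilize the volume of $T^7$. Strings alone on $T^6$ lead to $R\to\infty$, whatever their motion.

(b) Consider vibrating $p$-branes without dust, as in \cite{kaya}. If some $Q_j\ne0$, the volume is stabilized for every $m$ in our range. If all $Q_j=0$, as for standing waves, the only exponents are $p-\kappa>0$ and
\be
\frac{p-1}2-\kappa=\frac{(m-3)(p-1)-2}{2(m-1)} .
\ee
The volume is then stabilized if $(m-3)(p-1)<2$, and $R\to0$ otherwise. In ten or eleven dimensions with $p\ge2$, only $m=3$ survives. The linearized energy (\ref{lin}) misses this because it grows like $1/R$ at small radius, while by (\ref{defect}) the true energy decreases like $R^{(p-1)/2}$.

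(c) Fluids with $\omega>0$ do not affect the alternative between (ii) and (iii). Dust only adds an exponent, so it cannot destroy stabilization. This proves the behavior seen numerically for $\omega\ge0$ in \cite{kaya}, now for the exact brane gas.

\section{Relaxation}\label{III}

We now set $m=3$, omit the fluids and assume case (ii). Since $Y$, $C$ and $M_j$ converge, $\delta_j=\cH e^NM_j/T_j=O(e^{-3N/2})$. Steps 3 and 4 therefore hold with $\gamma=3/2$. The terms containing $P_j$ are $O(e^{-2N})$, so (\ref{r}) becomes
\[
\frac{dr}{dN}=-\frac32r-\Lambda(C-C_*)+\frac{dz}{dN}+O\left(r^2+(C-C_*)^2+e^{-3N/2}\right),
\]
where $z=O(e^{-3N/2})$ and
\be
\Lambda=\frac{6}{p(p+2)}\,\frac{d^2\ln U_\infty}{dC^2}\bigg|_{C_*}>0 .
\ee
The vector $X=(C-C_*,\,r-z)$ tends to zero. It obeys a linear system with constant coefficients, up to a remainder $O(|X|^2+e^{-3N/2})$. The slowest decay rate of the linear system is $\lambda=\frac34-{\rm Re}\sqrt{9/16-\Lambda}\le\frac34$. Gronwall's inequality gives $X=O(e^{-(\lambda-\epsilon)N})$ for every $\epsilon>0$. Using this bound in the remainder and varying constants, we find
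\be
C-C_*=\phi(N)+O\left(e^{-(2\lambda-\epsilon)N}\right),\qquad \frac{d^2\phi}{dN^2}+\frac32\frac{d\phi}{dN}+\Lambda\phi=0,
\ee
for some solution $\phi$, which may vanish. Since $\tau$ is asymptotically proportional to $e^{3N/2}$, the two modes behave as $\tau^{\zeta}$ with
\be\label{zeta}
\zeta=-\frac12\pm\frac12\sqrt{1-\frac{16\Lambda}9},
\ee
and with an extra logarithm when the roots coincide.

For a single species of $p$-branes everything is explicit. Write $J=J^\infty$ and $u=wR^{p+1}$, so that $U_\infty^2\propto R^{-p-2}(u^2+2Ju+Q^2)$. Minimizing gives
\be\label{final}
u_*=wR_*^{p+1}=\frac{J+\sqrt{J^2+p(p+2)Q^2}}p,\qquad \Lambda=\frac3{p(p+2)}\,\frac{p^2u_*^2+2Ju_*+(p+2)^2Q^2}{u_*^2+2Ju_*+Q^2}.
\ee
If the branes start well inside the horizon, (\ref{adia}) lets us replace $J$ by its initial value with relative error $O(\delta_0)$. This holds however far the initial radius is from $R_*$.

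In the traveling wave limit $|Q|=J$, (\ref{final}) gives $u_*=(p+2)J/p$, which is the radius found in \cite{kaya}. It also gives $\Lambda=3/2$ and $\zeta=-\frac12\pm\frac i2\sqrt{5/3}$, which describes the damped oscillations observed there.

For standing waves, $Q=0$, we find instead
\be
u_*=\frac{2J}p,\qquad \Lambda=\frac3{p+2}.
\ee
At the same level, $R_*^{p+1}$ is smaller than the linearized value by the factor $2/(p+2)$. For $p\ge4$ both roots (\ref{zeta}) are real, so the relaxation is overdamped. For $p=6$ the factor is $1/4$, and the slow mode decays as $\tau^{-1/2+1/(2\sqrt3)}\simeq\tau^{-0.21}$. By continuity, the overdamping persists when $|Q|/J$ is small.

\section{Conclusions}

We have derived volume stabilization from the coupled Einstein and Nambu-Goto equations, without assuming an equation of state for the branes. With three observed dimensions, vibrating $p$-branes stabilize the internal torus for all expanding initial data, also in the presence of dust and radiation. The adiabatic description emerges at late times even if the branes start outside the horizon. The small amplitude description is generally inaccurate. It can misplace the final radius, predict oscillations where the relaxation is overdamped, and predict stabilization where the internal space shrinks to zero size.

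The result has definite limits. We need a torus in order to derive the isotropy of the internal pressure, which \cite{kaya} assumes for a general Ricci flat space. Shape moduli, the dilaton, form fields, reconnection and radiation from the branes are not included, and neither is matter with $\omega<0$. The restriction $m+p\le16$ for $m\ge4$ is used only to ensure (\ref{range}).

For $q\ge2$ we have also required each brane to vibrate along a single direction, although different branes may use different directions. General vibrations obey quasilinear equations in several space dimensions, for which Step 1 has no known analogue at large amplitude. It would be interesting to know whether some averaged substitute for the level $J$ exists in that case.

\begin{thebibliography}{99}
\bibitem{bv} R. Brandenberger and C. Vafa, Nucl. Phys. B {\bf 316} (1989) 391.
\bibitem{abe} S. Alexander, R. Brandenberger and D. Easson, Phys. Rev. D {\bf 62} (2000) 103509, hep-th/0005212.
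\bibitem{wb} S. Watson and R. Brandenberger, JCAP {\bf 0311} (2003) 008, hep-th/0307044.
\bibitem{pb} S. P. Patil and R. Brandenberger, hep-th/0401037.
\bibitem{kaya} A. Kaya, ``Volume stabilization and acceleration in brane gas cosmology,'' JCAP {\bf 0408} (2004) 014, hep-th/0405099.
\bibitem{ak} S. Arapoglu and A. Kaya, Phys. Lett. B {\bf 603} (2004) 107, hep-th/0409094.
\bibitem{shape} A. Kaya, ``Brane gases and stabilization of shape moduli with momentum and winding stress,'' hep-th/0504208.
\bibitem{rador} T. Rador, ``Vibrating winding branes, wrapping democracy and stabilization of extra dimensions in dilaton gravity,'' hep-th/0502039.
\bibitem{bw} T. Battefeld and S. Watson, JCAP {\bf 0406} (2004) 001, hep-th/0403075.
\bibitem{bbc} A. Berndsen, T. Biswas and J. M. Cline, ``Moduli stabilization in brane gas cosmology with superpotentials,'' hep-th/0505151.
\bibitem{stt} G. Shiu, F. Tonioni and H. V. Tran, ``Late-time attractors and cosmic acceleration,'' arXiv:2306.07327.
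\bibitem{dvs} H. J. de Vega and N. S\'anchez, ``Back reaction of strings in self-consistent string cosmology,'' hep-th/9406029.
\bibitem{cchs} J. P. Conlon, E. J. Copeland, E. Hardy and N. S\'anchez Gonz\'alez, ``Percolating cosmic string networks from kination,'' arXiv:2406.12637.
\bibitem{sg} N. S\'anchez Gonz\'alez, J. P. Conlon, E. J. Copeland and E. Hardy, ``Dynamical systems and superstring phases in the early universe,'' arXiv:2505.14187.
\bibitem{tb} N. Turok and P. Bhattacharjee, Phys. Rev. D {\bf 29} (1984) 1557.
\bibitem{majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chapter 2.
\bibitem{ap} P. P. Avelino and S. R. Pinto, ``Relativistic tensor virial theorem in FLRW spacetimes,'' arXiv:2612.04127.
\bibitem{dn} T. Damour and K. Nordtvedt, Phys. Rev. D {\bf 48} (1993) 3436.
\end{thebibliography}

\end{document}
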